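\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\splice}{\bowtie}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prime}{\mathcal{P}}

\title{A closed form for the homotopy type of the space of long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budney expressed the components of $\K$, the space of long knots in $\Real^3$, in terms of the symmetry groups of certain hyperbolic links, and asked which groups and which actions on the cusps occur. This paper answers that question, both for the cyclic groups in his theorem and for the dihedral groups that govern knot inversion. The result is a formula for the homotopy type of $\K$, with its $O_2$-action, in which no knot or link appears. We go on to compute $H_*(\K;\Zed[\frac12])$ in all degrees. We also show that $H_1(\K;\Zed)$ has elements of order $4$, correcting a statement in the literature.
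\end{abstract}

\section{Introduction}

A long knot is a smooth embedding $\Real\to\Real^3$ that runs along the `long axis' outside $[-1,1]$. Write $\K$ for the space of long knots and $\K_f$ for the component of $f$. The rotations of $\Real^3$ preserving the long axis form a group $O_2$, which acts on $\K$. We fix a reflection $t\in O_2$; its action on $\K$ is the inversion $I$. The subgroup $\Zed_n\subset SO_2$ is generated by the rotation $g$ through $2\pi/n$, and $D_n=\langle g,t\rangle$ for $n\geq1$.

We use the language of splicing from \cite{jsj}. A hyperbolic knot generating link (KGL) is a hyperbolic link $L=(L_0,L_1,\dots,L_k)$ in $S^3$, $k\geq 0$, for which $L_1\cup\dots\cup L_k$ is an unlink. A non-trivial knot is exactly one of the following: a torus knot, a cable of a non-trivial knot, a connected sum, or a splice $J\splice L$ of non-trivial knots $J=(J_1,\dots,J_k)$ along a hyperbolic KGL.

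Let $G_L$ be the group of orientation-preserving isometries of $S^3\setminus L$ that extend over $S^3$ and preserve $L_0$. Let $B_L$ be the subgroup preserving the orientation of $L_0$. By \cite[Proposition 3.5]{B} these groups act faithfully on $L_0$, so $B_L=\Zed_n$ and $G_L$ is $\Zed_n$ or $D_n$. The action on the oriented components $L_1,\dots,L_k$ is a representation
$$\rho_L:G_L\to\Sigma_k^+=\{\pm1\}^k\rtimes\Sigma_k .$$
The main theorem of \cite{B} states that for $f=J\splice L$,
\begin{equation}\label{budney}
\K_f\simeq S^1\times\Big(SO_2\times_{A_f}\prod_{i=1}^k\K_{J_i}\Big).
\end{equation}
Here $B_L$ acts on $\K^k$ through $\rho_L$, by permutations and inversions, and $A_f\subset B_L$ is the stabilizer of $\prod\K_{J_i}$.

Formula (\ref{budney}) can be evaluated for a given knot. It does not tell us which spaces are components of $\K$, since that depends on which representations $\rho_L$ exist. Budney poses this realization problem in \cite[\S7]{B}, and in \cite{splicing} it is the one obstacle left to a closed form for $\K$. Its solution is as follows.

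\begin{defn}\label{adm}
Let $G$ be $\Zed_n$ or $D_n$, and let $\rho:G\to\Sigma_k^+$ be a homomorphism. For an index $i\in\{1,\dots,k\}$ let $H_i\subset G$ be its stabilizer and $\chi_i:H_i\to\{\pm1\}$ the sign with which $H_i$ acts on it. Call $|H_i\cap\Zed_n|$ the \emph{order} of $i$. We say $\rho$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] each $\chi_i$ is the determinant of a faithful representation $\theta_i:H_i\to O_2$;
\item[(A2)] at most two orders greater than $1$ occur, and if two occur, then either they are coprime, or one of them is $n$ and exactly one index has order $n$.
\end{itemize}
\end{defn}

For $G=\Zed_n$, an index of order $m$ lies in a cycle of $\rho(g)$ of length $n/m$, and (A1) says that only cycles of length $n/2$ can reverse sign.

\begin{thm}[Proved as Theorems \ref{necessary} and \ref{sufficient}]\label{main}
A representation $\rho:G\to\Sigma_k^+$ is $\rho_L$ for some hyperbolic KGL $L$ if and only if it is admissible. Each admissible $\rho$ is realized by infinitely many links $L$ whose full symmetry group is $G$.
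\end{thm}

Admissibility survives restriction to $\Zed_n$. So the representations $B_L\to\Sigma_k^+$ are exactly the admissible representations of cyclic groups.

To state the closed form, call two $O_2$-spaces \emph{equivalent} if they are joined by a zig-zag of equivariant maps that are ordinary weak homotopy equivalences. For an $O_2$-space $X$ and an admissible $\rho$, make $X^k$ into the $G$-space
$$X^\rho=\prod_i \mathrm{Map}_{H_i}(G,X),$$
where $i$ runs over one index from each orbit and $H_i$ acts on $X$ through a choice of $\theta_i$. Let $\Cu_2(m)$ be the space of $m$ distinct ordered points in the plane. Define
$$\Phi(X)=\Nat\times S^1\times\Big(*\ \sqcup\ X\ \sqcup\bigsqcup_{\rho\text{ admissible}}O_2\times_G X^\rho\Big),
\qquad \Psi(X)=\bigsqcup_{m\geq1}\Cu_2(m)\times_{\Sigma_m}X^m .$$
On $\Phi(X)$, the group $O_2$ acts in the standard way on $S^1$, and through its quotient $\{1,t\}$ on the bracket. On $\Psi(X)$ it acts diagonally, with elements of determinant $-1$ acting on the plane by a fixed reflection.

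\begin{thm}[Proved as Theorem \ref{closedform}]\label{previewclosed}
Put $X_0=\emptyset$ and $X_{j+1}=\Psi\Phi(X_j)$, so that $X_j$ is a union of components of $X_{j+1}$. Then $\K$ is equivalent, as an $O_2$-space, to $*\sqcup\bigcup_jX_j$.
\end{thm}

This lists the homotopy types of the components of $\K$. It also gives a closed form for $\Emb(S^1,S^3)\simeq SO_4\times_{SO_2}\K$ \cite{BC}. The motive given in \cite{B} for the realization problem is a closed form for the homology of $\K$, and we obtain one away from the prime $2$. For an odd prime $p$ put
$$d_p(1)=2p-2,\qquad d_p(r)=(2p-2)p^{r-1}+1+\sum_{j\geq1,\ 2^j<r}p^{\,r-2^j}\quad(r\geq2).$$

\begin{thm}[Proved as Theorem \ref{homology}]
$H_i(\K;\Zed[\frac12])$ is the direct sum of countably infinitely many copies of $\Zed[\frac12]$ and of each $\Zed/p^r$ with $p$ odd and $d_p(r)\leq i$.
\end{thm}

For example $\Zed/3$, $\Zed/9$, $\Zed/27$ and $\Zed/81$ first appear in degrees $4$, $13$, $40$ and $118$. We do not have the corresponding list at the prime $2$.

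Section \ref{restrictions} shows that $\rho_L$ is admissible, and Section \ref{realize} constructs the links. Section \ref{o2} proves Theorem \ref{previewclosed}. Section \ref{examples} contains examples, including a component whose first homology contains $\Zed/4$. This contradicts the claim in \cite[\S\S1, 8]{BC} that only $\Zed$ and $\Zed/2$ occur. The cause is a half-twist missing from the formula for $I$ in \cite[Proposition 4.4]{B}; formula (\ref{budney}) is not affected. Section \ref{torsion} treats the odd torsion, and Section \ref{questions} lists what remains open.

The study of $\K_f$ through diffeomorphism groups of knot exteriors is due to Hatcher \cite{Hatcher}, who treated torus knots, hyperbolic knots and cables. Connected sums were treated in \cite{cubes}. The closest work to ours is Budney's splicing operad \cite{splicing}. It describes $\K$ equivariantly in terms of the symmetry groups of hyperbolic KGLs and their actions on the cusps, and Proposition \ref{hypsplice} below is a version of that description in which only $\rho_L$ is needed. The same paper restricts the cycle types of $B_L\to\Sigma_k^+$, so the cyclic case of Theorem \ref{necessary} should be credited to it. The realizations recorded in \cite[\S7]{B} are families of Stoimenow and Sakuma, and unsigned representations obtained from Kawauchi's imitations.

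Our construction rests on Myers' excellent tangles \cite{Myers}. Equivariant uses of these appear in \cite{PP, AKMR}. The ideas of removing unwanted symmetries with an asymmetric knot and with short geodesics are taken from Paoluzzi and Porti \cite{PP}. Their links acquire many new components, while we may add only one and must leave the unlink unchanged. Budney and Cohen \cite{BC} found the value $d_p(1)$ and showed that $p$-torsion of arbitrarily high order occurs.

\section{The symmetries of a hyperbolic KGL}\label{restrictions}

We use two facts about a finite group acting smoothly and preserving orientation. An action on $S^3$ is conjugate to an orthogonal one \cite{DL}. An action on a link exterior preserves a finite family of disjoint embedded spheres that generates $\pi_2$ as a $\pi_1$-module \cite{MY, Dunwoody}.

\begin{lem}\label{spheres}
If a finite group $G\subset SO_4$ preserves an unlink $U$, there is an invariant finite family of disjoint spheres in $S^3\setminus U$ such that each complementary region contains at most one component of $U$.
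\end{lem}

\begin{proof}
Take the family just described. Suppose two components of $U$ are joined by an arc missing these spheres. Then the arc has intersection number zero with every spherical class in $H_2(S^3\setminus U)$. But it has intersection number $\pm1$ with a sphere separating the two components.
\end{proof}

\begin{thm}\label{necessary}
For every hyperbolic KGL $L$, the representation $\rho_L$ is admissible.
\end{thm}

\begin{proof}
Let $G=G_L$ act orthogonally on $S^3\subset\mathbb{C}^2$, with $g$ diagonal. Let $A,A'$ be the two coordinate circles and $\Zed_a,\Zed_b$ their pointwise stabilizers in $\Zed_n$. Then $a$ and $b$ are coprime, and $\Zed_n$ acts freely off $A\cup A'$. An element of $G\setminus\Zed_n$, which we call a reflection, fixes a great circle meeting $L_0$.

Apply Lemma \ref{spheres} to $U=L_1\cup\dots\cup L_k$. The graph dual to the spheres is a tree, so $G$ fixes a vertex or the midpoint of an edge. Choose such a point and call it the centre. Call $i$ \emph{ordinary} if the region containing $L_i$ is not the centre. At most one index is not ordinary.

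Let $i$ be ordinary. Among the spheres bounding its region take the one towards the centre, and let $\Delta_i$ be the ball it bounds that contains $L_i$. Then $H_i$ preserves $\Delta_i$, and every other element of $G$ moves the interior of $\Delta_i$ off itself. A non-trivial $h\in H_i$ has a fixed point on the sphere $\partial\Delta_i$. So its fixed set is a great circle that crosses $\partial\Delta_i$, and in particular is not $L_i$. Thus $H_i$ acts faithfully on the circle $L_i$, which gives (A1).

If $H_i\cap\Zed_n$ is non-trivial, its fixed circle is a coordinate circle, say $A$, and $H_i\cap\Zed_n\subset\Zed_a$. Since $A$ enters the interior of $\Delta_i$, we also have $\Zed_a\subset H_i$. So an ordinary index has order $1$, $a$ or $b$. This finishes the proof when all indices are ordinary.

Suppose $c$ is not ordinary, so that $H_c=G$. If $G$ acts faithfully on $L_c$, then (A1) holds. Otherwise $L_c$ is the fixed circle of some $h\in G$. It misses $L_0$, so $h\in\Zed_n$ and $L_c$ is a coordinate circle. Then $\chi_c$ is trivial on $\Zed_n$. If $G$ were dihedral with $\chi_c$ trivial, it would lie in $SO_2\times SO_2$. This would force $G=D_2$ and $G$ would contain the antipodal map, although $h=g$ and both reflections have fixed points. So $\chi_c$ is the determinant of $G\subset O_2$, and (A1) holds again.

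The index $c$ has order $n$. For (A2) it is therefore enough to rule out the case where $a,b>1$ both occur as orders of ordinary indices. In that case $A$ and $A'$ both meet balls $\Delta_i$, so neither is $L_c$. Hence $\Zed_n$ acts faithfully on $L_c$, and freely because $n\geq6$. Thus $A\cup A'$ lies in the open solid torus $S^3\setminus L_c$.

The lifts of $\Zed_n$ to the universal cover $\Real^3$ of this solid torus form a central extension of a cyclic group, hence an abelian group. Take $\alpha\in\Zed_a$ of prime order and $1\neq\beta\in\Zed_b$. Choose lifts with fixed points; these have finite order. By Smith theory the lift of $\alpha$ fixes exactly a line. The lift of $\beta$ acts on this line with finite order, so it fixes a point of it. That point projects into $A\cap A'=\emptyset$, a contradiction.
\end{proof}

\section{Realizing the admissible representations}\label{realize}

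For coprime divisors $a,b$ of $n$, let $G=\Zed_n$ or $D_n$ act on $S^3$ by
\begin{equation}\label{linear}
g(z,w)=(e^{2\pi ia/n}z,\ e^{2\pi ib/n}w),\qquad t(z,w)=(\bar z,\bar w).
\end{equation}
The action is faithful. The pointwise stabilizers of $A=\{w=0\}$ and $A'=\{z=0\}$ are $\Zed_a$ and $\Zed_b$. Each reflection $g^jt$ fixes a great circle, its \emph{axis}, which meets each of $A$ and $A'$ in two points. A \emph{standard knot} is the image of an equivariant embedding $S^1\to S^3$, where $G\subset O_2$ acts on $S^1$ as usual.

\begin{lem}\label{unlink}
If $\rho$ is admissible, some action (\ref{linear}) preserves an unlink $U$ that induces $\rho$ and contains no axis of a reflection.
\end{lem}

\begin{proof}
By (A2) we can choose $a,b$ so that either all orders lie in $\{1,a,b\}$, or $b=1$, $n\geq3$, and all orders lie in $\{1,a\}$ except that of one index $c$, which is $n$. In the second case $H_c=G$, and (A1) forces $\chi_c=\det$. We then take $L_c=A'$.

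Take an index $i$ from each remaining orbit, and let $m$ be its order. The group $H_i$ is $\Zed_m$, or is generated by $\Zed_m$ and a reflection $s$. In each case it is the full stabilizer of a point $x\notin L_c$. If $m=1$, take a generic point of $S^3$ or of the axis of $s$. If $m>1$, take a generic point of the circle fixed by $\Zed_m$, or a point where that circle meets the axis of $s$.

The group $H_i$ acts faithfully by rotations on $T_xS^3$. By (A1) it acts on some line there through $\chi_i$. Indeed, if $\chi_i$ is trivial then $H_i$ is cyclic, and we use its axis. If $\chi_i$ is non-trivial and $|H_i|=2$, we use a line perpendicular to the axis. Otherwise $H_i$ is dihedral, and we use the axis of the cyclic group $\ker\chi_i$.

Let $L_i$ be a small round circle centred at $x$ and normal to this line, and include its $G$-translates. The stabilizer of $L_i$ is $H_i$, acting on its orientation by $\chi_i$. Use different radii for different orbits. The circles then lie on disjoint small spheres away from $L_c$, so the union is an unlink.
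\end{proof}

We next add one component so as to make the link hyperbolic. Myers' theorem \cite[Theorem 1.1]{Myers} will be used in the following form. A non-empty union of disjoint proper arcs in a $3$-ball is homotopic rel endpoints to one whose exterior is irreducible, has incompressible boundary, and contains no incompressible annulus or torus other than boundary-parallel ones. Such a tangle is called \emph{excellent}.

\begin{prop}\label{hyperbolize}
Let $\Lambda$ be a link invariant under an action (\ref{linear}) and containing no axis of a reflection. There is a standard knot $K$, disjoint from $\Lambda$, such that $K\cup\Lambda$ is hyperbolic.
\end{prop}

\begin{proof}
\emph{The cell structure.} Take a fine invariant triangulation of $S^3$ with $\Lambda$ and all fixed sets in the $1$-skeleton, and with $G$ acting freely on the triangles and tetrahedra. If $G$ is dihedral we modify it. Choose edges $e_1,e_2$ on the axes of $t$ and $gt$, away from $\Lambda\cup A\cup A'$ and in different orbits, so that distinct edges in their orbits have disjoint stars. For an edge $e$ in these orbits, fixed by the reflection $s$, take a triangle $\phi\supset e$. Replace the cells interior to the star of $e$ by the one $2$-cell $\phi\cup s\phi$ and the two $3$-cells into which it divides the star. Do this equivariantly. In all cases we now have an invariant regular cell structure, with $\Lambda$ in the $1$-skeleton and $G$ acting freely on the $3$-cells.

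\emph{The knot.} If $G$ is cyclic, choose a path from a generic point $x$ to $gx$. If $G$ is dihedral, choose a path from the midpoint of $e_1$ to that of $e_2$, perpendicular to these edges. We ask that the path be transverse to the $2$-cells, that its interior miss the original $1$-skeleton, and that it meet every orbit of $2$-cells at least twice. By general position it projects to an embedded circle or arc in $S^3/G$. Its translates then form a standard knot, which punctures every $2$-cell at least twice.

Let $N$ be a thin invariant regular neighbourhood of the $2$-skeleton. The knot meets $N$ in one short arc for each puncture. The rest of $S^3$ consists of balls, one in each $3$-cell $\sigma$, freely permuted by $G$. In one ball from each orbit, replace the arcs of the knot by an excellent tangle with the same pairs of endpoints. Extend equivariantly. This gives a standard knot $K$.

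\emph{The pieces of the exterior.} Let $M$ be the exterior of $K\cup\Lambda$. It is the union of $W=M\cap N$ and the tangle exteriors $X_\sigma$, glued along planar surfaces $F_\sigma$. Put $F=\bigcup F_\sigma$. The boundary of the neighbourhood of $K$ is cut by $\partial F$ into annuli, which we call tubes.

Divide each $2$-cell by disjoint arcs into discs containing one puncture each. Let $\Gamma$ be the graph formed by these arcs and the $1$-skeleton. The exterior $W_0$ of $K$ in $N$ is a regular neighbourhood of $\Gamma$, and $\Lambda$ is a union of disjoint cycles of $\Gamma$. So $W$ is a boundary connected sum of a handlebody and one copy of $T^2\times[0,1]$ for each component of $\Lambda$. It is irreducible, and its incompressible tori are parallel to the tori around $\Lambda$.

The map $F_\sigma\to W_0\simeq\Gamma$ is a homotopy equivalence onto the subgraph $\Gamma\cap\partial\sigma$. Hence $F_\sigma$ is $\pi_1$-injective in $W_0$, and so in $W$. It is also incompressible in $X_\sigma$, since $\partial X_\sigma$ is incompressible and the curves of $\partial F_\sigma$ are essential in $\partial X_\sigma$. Therefore $M$ is irreducible and the pieces are $\pi_1$-injective.

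The core $\mu$ of a tube of $W$ is homotopic in $W_0$ to the embedded cycle of $\Gamma$ around its puncture. These cycles differ from each other and from the components of $\Lambda$, because each $2$-cell has at least two punctures. Working in the free group $\pi_1\Gamma$, we see that $\mu$ is not a proper power and is not conjugate to $\mu^{-1}$. Nor is it conjugate to a power of another core or of a component of $\Lambda$. The same then holds in $\pi_1W$, where moreover $\mu$ is not conjugate into any of the free factors $\Zed^2$. It follows that $\langle\mu\rangle$ is its own normalizer in the free product $\pi_1W$. As $W$ is aspherical, any singular annulus in $W$ whose ends are cores of tubes is homotopic rel boundary into a single tube.

\emph{Tori.} Let $T\subset M$ be an incompressible torus meeting $F$ minimally. If $T$ misses $F$, it lies in $W$, since $\partial X_\sigma$ has genus at least $2$. It is then boundary-parallel. Otherwise $F$ cuts $T$ into incompressible annuli, none parallel into $F$.

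An annulus in $X_\sigma$ is parallel to an annulus $Q\subset\partial X_\sigma$ with $\partial Q\subset F_\sigma$ and $Q\not\subset F_\sigma$. Cores of distinct tubes are essential and non-isotopic in $\partial X_\sigma$. So $Q$ consists of one tube and two collars in $F_\sigma$. Thus $T$ can be homotoped so that its annuli in the $X_\sigma$ lie in tubes. By the last paragraph its annuli in $W$ can then be homotoped into tubes too. So $T$ is homotopic into $\partial M$, and hence is boundary-parallel \cite{Wald}.

Finally, $\pi_1M$ contains the closed hyperbolic surface group $\pi_1\partial X_\sigma$. The group of a Seifert manifold with boundary is virtually (free)$\times\Zed$ and has no such subgroup. So $M$ is hyperbolic by Thurston's theorem \cite{Thurston}.
\end{proof}

\begin{thm}\label{sufficient}
Every admissible $\rho:G\to\Sigma_k^+$ is $\rho_L$ for infinitely many hyperbolic KGLs $L$ such that $G$ is the group of all isometries of $S^3\setminus L$ that extend over $S^3$.
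\end{thm}

\begin{proof}
Take $U$ from Lemma \ref{unlink}, and a small ball that misses $U$ and its own translates. Let $\kappa$ be a hyperbolic knot with trivial symmetry group, for example $9_{32}$ \cite{HW}. Thus $\kappa$ is chiral, and no non-trivial periodic diffeomorphism of $S^3$ preserves it. In the ball, embed an annulus with core of type $\kappa$ and boundary $c_+\cup c_-$. Apply Proposition \ref{hyperbolize} to $\Lambda=U\cup Gc_+\cup Gc_-$, and let $M$ be the exterior of $K\cup\Lambda$.

On each component $c$ of $Gc_\pm$ put $\epsilon_c=\pm1$ accordingly. Let $\mu_c$ be the meridian and $\lambda_c$ the longitude traced by the annulus, with $\mu_c\cdot\lambda_c=1$. Twisting $m$ times along each translate of the annulus takes $\mu_c$ to $\mu_c+\epsilon_cm\lambda_c$. So Dehn filling $M$ along these slopes gives the exterior $M_m$ of a link $K_m\cup U$. Here $K_m$ is a standard knot, and $U$ and the action on $S^3$ are unchanged.

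By the hyperbolic Dehn filling theorem \cite{Thurston}, $M_m$ is hyperbolic for large $m$. The cores of the fillings are geodesics whose lengths tend to $0$, while the lengths of all other primitive closed geodesics are bounded below. In particular there are infinitely many distinct $M_m$. By the geometrization of orbifolds \cite{Thurston, BLP} we may take $G$ to act isometrically on the interiors of $M$ and $M_m$.

Suppose that for infinitely many $m$ there is an isometry of $M_m$, not in $G$, that preserves the meridians of $K_m\cup U$. For large $m$ it permutes the cores. By Mostow rigidity it determines an isometry $h\notin G$ of $M$, which permutes the filling slopes and the meridians of $K\cup U$. The isometry group of $M$ is finite, so one $h$ serves for infinitely many $m$. If $h$ takes the cusp $c$ to $c'$, then
$$h(\mu_c+\epsilon_cm\lambda_c)=\delta(\mu_{c'}+\epsilon_{c'}m\lambda_{c'})$$
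for two values of $m$ with the same sign $\delta$. Hence $h\mu_c=\delta\mu_{c'}$ and $h\lambda_c=\delta\epsilon_c\epsilon_{c'}\lambda_{c'}$.

So $h$ extends to a periodic diffeomorphism of $S^3$ permuting the components of $Gc_+\cup Gc_-$. These are all copies of the chiral knot $\kappa$, so $h$ preserves orientation. It then preserves intersection numbers on the cusps, which gives $\epsilon_c=\epsilon_{c'}$. Thus $hc_+=\gamma c_+$ for some $\gamma\in G$. The isometry $\gamma^{-1}h$ extends to a periodic diffeomorphism of $S^3$ preserving $c_+$, so it is trivial. This contradicts $h\notin G$.

Therefore $L=(K_m,U)$ has the required properties for all large $m$.
\end{proof}

\section{The homotopy type of $\K$ as an $O_2$-space}\label{o2}

Let $\N\subset\K$ be the space of non-trivial knots and $\Prime\subset\N$ the space of prime knots. The unknot component is contractible \cite{Hatcher}. Propositions 4.2 and 4.3 of \cite{B} give the following equivalences of $O_2$-spaces.
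\begin{enumerate}
\item Each torus knot component is equivalent to $S^1$ with the standard action.
\item For each cabling operation, the cables of non-trivial knots form a space equivalent to $S^1\times\N$, with $O_2$ acting on $\N$ through $\{1,t\}$.
\item $\N$ is equivalent to $\Psi(\Prime)$.
\end{enumerate}
For a hyperbolic KGL $L$, let $\K(L)$ be the union of the components of all knots $J\splice L$, allowing both orientations of $L_0$.

\begin{prop}\label{hypsplice}
Let $G=G_L$ and $\rho=\rho_L$. For any choice of the $\theta_i$ there is an equivalence of $O_2$-spaces
$$\K(L)\simeq S^1\times(O_2\times_G\N^\rho),$$
with $O_2$ acting as in the definition of $\Phi$.
\end{prop}

\begin{proof}
\emph{Exteriors.} Let $\TT=T^2\rtimes\{\pm1\}$ act on $T^2=\Real^2/\Zed^2$ by translations and negation. We call the two coordinate directions meridional and longitudinal; each gives a copy of $O_2$ in $\TT$. Let $\M$ be the space of oriented non-trivial knot exteriors $C\subset\Real^\infty$, together with an orientation-preserving parametrization $T^2\to\partial C$ taking these directions to the meridian and longitude. Then $\M$ is the union of the spaces $B\Diff(C_f\text{ fix }\partial C_f)$ over the non-trivial isotopy classes of long knots $f$.

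The group $\TT$ acts freely on $\M$ by reparametrization. It is homotopy equivalent to the group of diffeomorphisms of $T^2$ isotopic to $\pm1$. So the components of $\M/\TT$ are the spaces $B\Diff(C)$, where diffeomorphisms preserve the orientation and the meridian slope.

Thickening a long knot to a zero-framed tube, standard near infinity, is a contractible choice. Passing to the exterior of the tube is natural for rotations preserving the long axis. By \cite[Theorem 2.1]{B} this gives an equivalence of $O_2$-spaces $\N\simeq\M$, where the meridional $O_2$ acts on $\M$.

\emph{Gluing.} Let $V$ be the exterior of $L$, with invariant horospherical boundary tori $T_0,\dots,T_k$. Parametrize these affinely. For $i\geq1$ let the meridional direction be the longitude of $L_i$, since that is glued to the meridian of $J_i$. The action on $T_0$ is a homomorphism $G\to\TT$. The action on the other tori is a homomorphism $\hat\rho:G\to\TT^k\rtimes\Sigma_k$ lifting $\rho$. Gluing exteriors to $V$ gives a $\TT$-map
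$$\TT\times_G(EG\times\M^k)\to\M .$$

Divide both sides by $\TT$. By the uniqueness of the JSJ-decomposition \cite{jsj}, the map is a bijection from the components of $EG\times_G\M^k$ to the components of exteriors with root $L$. On each component it is the map of classifying spaces induced by an inclusion into $\Diff(C)$: that of the subgroup of diffeomorphisms that preserve $V$ and restrict on it to an element of $G$. This inclusion is a homotopy equivalence. Indeed, by the theorems of Hatcher and Ivanov, $\Diff(C)$ is equivalent to the stabilizer of $V$, and $\Diff(V)$ is equivalent to the isometry group; see \cite[Lemma 2.2, Proposition 3.2]{B}. Hence $\K(L)\simeq\TT\times_G\M^k$ as $O_2$-spaces.

Choose the origin of $T_0$ so that $t$, if present, acts by negation. The element $g$ translates $T_0$ by $(\ell/n,1/n)$ for some integer $\ell$. The shear $(x,y)\mapsto(x-\ell y,y)$ gives an automorphism of $\TT$. It fixes the meridional $O_2$ and carries $G$ to the standard subgroup of the longitudinal $O_2$. Therefore
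$$\K(L)\simeq S^1\times(O_2\times_G\M^k),$$
with the required action of $O_2$, and with $G$ acting on $\M^k$ through $\hat\rho$.

\emph{Changing $\hat\rho$.} Let $\tilde G$ be the preimage of $G$ in the cover $\tilde O_2=\Real\rtimes\{\pm1\}$ of $O_2$. Then $O_2\times_G\M^k=\tilde O_2\times_{\tilde G}\M^k$. A path of homomorphisms $\tilde G\to\TT^k\rtimes\Sigma_k$ gives a $\{1,t\}$-space fibred over $[0,1]$, whose two ends are equivalent. So it suffices to join $\hat\rho$ by such a path to the homomorphism into $O_2^k\rtimes\Sigma_k$ that defines $\M^\rho$. Both lift $\rho$, and $(T^2)^k$ is connected. This settles the case $\tilde G=\Zed$.

Otherwise $\tilde G$ is the free product of two groups of order $2$, whose generators lie over $t$ and $gt$. We may deform the images of the two generators separately. Consider an involution lifting $\rho(s)$, where $s$ is a reflection. Up to conjugation by $(T^2)^k$ it is determined by the translations it induces on those $T_i$ with $s\in H_i$ and $\chi_i(s)=1$. For $\M^\rho$ each of these is the meridional half-turn, since the $\theta_i$ are faithful.

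The same holds for $\hat\rho$. The axis of $s$ meets $L_0$, so it is not $L_i$, and $s$ acts freely on $L_i$. In the sphere $S^3/s$ take a Seifert surface for the image of $L_i$, transverse to the branch locus. Its preimage is an invariant Seifert surface for $L_i$. So $s$ preserves a longitude of $L_i$, and translates $T_i$ by half of that longitude. This is the meridional half-turn.
\end{proof}

\begin{thm}\label{closedform}
As $O_2$-spaces, $\Prime\simeq\Phi(\N)$ and $\K\simeq*\sqcup\bigcup_jX_j$.
\end{thm}

\begin{proof}
There are countably infinitely many torus knots and cabling operations. By Theorem \ref{main}, the $\rho_L$ are exactly the admissible representations, and each comes from countably infinitely many links. So (1), (2) and Proposition \ref{hypsplice} give $\Prime\simeq\Phi(\N)$. By (3), $\N\simeq\Psi\Phi(\N)$.

Let $\N_j\subset\N$ consist of the knots whose companionship tree has at most $j$ vertices on each path from the root, not counting vertices for connected sums. Then $\N_0=\emptyset$, and the equivalence restricts to $\N_{j+1}\simeq\Psi\Phi(\N_j)$. The functors $\Phi$ and $\Psi$ preserve equivalences and inclusions of components. By induction the pairs $(\N_{j+1},\N_j)$ and $(X_{j+1},X_j)$ are equivalent, and so are their differences. Companionship trees are finite, so $\N$ is the disjoint union of the differences $\N_{j+1}\setminus\N_j$.
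\end{proof}

\section{Examples}\label{examples}

In the cycle notation of \cite{B}, a final minus sign marks a sign-reversing cycle. Theorem \ref{main} gives the following for the image of a generator of $B_L$.

\begin{itemize}
\item $(1\,2\cdots k\,-)$ occurs for every $k$, with $n=2k$. Sakuma's family gives this for odd $k$.
\item $(1\,-)(2\,3\,-)$ never occurs, since all sign-reversing cycles have length $n/2$.
\item $(1\,2)(3\,4\,5)$ occurs with $n=6$. The permutation $(1)(2\,3)(4\,5\,6)$ never occurs, since it has three orders greater than $1$.
\item $(1)(2\,3)(4\,5\,6\,7)$ occurs with $n=4$. With a second fixed index added, it never occurs.
\end{itemize}

The next example shows that $G$ cannot be taken to act on $\N^\rho$ by signed permutations alone when one computes $I$.

\begin{prop}
Let $f$ be a Whitehead double of the trefoil and $f'$ a Whitehead double of $f$. Then
$$H_1(\K_{f'};\Zed)\cong\Zed^2\oplus\Zed/2\oplus\Zed/4 .$$
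\end{prop}

\begin{proof}
For the Whitehead link, $B_L=\Zed_2$ and $g$ reverses $L_1$ \cite[\S5]{B}. The link has a symmetry exchanging its components, so $G_L=D_2$. One reflection therefore preserves the orientation of $L_1$, and the other reverses it. They act on the trefoil component $\Real/\Zed$ by a half-turn and by a reflection respectively.

By Proposition \ref{hypsplice}, $\K_f$ is the product of $S^1$ and a Klein bottle. On the universal cover of the Klein bottle the two reflections lift to
$$s_1(x,y)=(-x,\,y+\tfrac12),\qquad s_2(x,y)=(1-x,\,-y).$$
Its fundamental group is generated by $u=s_1^2$ and $v=s_2s_1$, with $vuv^{-1}=u^{-1}$. The inversion is induced by $s_1$, and $s_1vs_1^{-1}=uv^{-1}$. Write $\gamma$ for the class of the first circle. On $H_1\K_f=\Zed\gamma\oplus\Zed v\oplus(\Zed/2)u$ we get
$$I\gamma=-\gamma,\qquad Iu=u,\qquad Iv=u-v .$$
The coinvariants are $\langle\gamma,u,v\mid 2\gamma=2u=0,\ 2v=u\rangle\cong\Zed/2\oplus\Zed/4$. By (\ref{budney}), $\K_{f'}$ is the product of $S^1$ and the mapping torus of $I$ on $\K_f$, and the result follows.
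\end{proof}

The formula for $I$ in \cite[Proposition 4.4]{B} omits the half-turn in $s_1$, and would give $Iv=-v$.

\section{On the odd torsion in $H_*\K$}\label{torsion}

Fix an odd prime $p$, write $d=d_p$, and use chains $S_*$ with coefficients in $\Zed_{(p)}$. The function $d$ is increasing, and
\begin{equation}\label{ineq1}
d(r)\leq p^{r-s}d(s)+1\qquad\text{for }s<r\leq2s,
\end{equation}
with equality when $s$ is a power of $2$. This is immediate for $s=1$. For $s\geq2$ we have
$$d(r)-p^{r-s}d(s)=1-p^{r-s}+\sum_{s\leq2^j<r}p^{r-2^j},$$
and the sum has at most one term. Iterating the case $r=s+1$ of (\ref{ineq1}) gives
\begin{equation}\label{ineq2}
d(r)\leq p^{r-s}d(s)+\tfrac12(p^{r-s}-1)\qquad\text{for all }r>s .
\end{equation}

Let $E(s,e)$ be the complex with generators $y$ and $x$ in degrees $e$ and $e+1$, and $\partial x=p^sy$. Multiplication by $p^s$ on it is null-homotopic. The chains of a space with finitely generated homology are homotopy equivalent to a sum of \emph{elementary} complexes: the $E(s,e)$, and copies of $\Zed_{(p)}$ in a single degree. Call the space \emph{good} if $e\geq d(s)$ for every summand $E(s,e)$.

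\begin{lem}\label{tori}
Let $Y_1,\dots,Y_k$ be good components of $\K$, and let $\sigma\in\Sigma_k^+$ preserve $\prod Y_i\subset\K^k$. Then the mapping torus of $\sigma$ on $\prod Y_i$ is good.
\end{lem}

\begin{proof}
Identify the factors in each cycle, so that $\sigma$ shifts them and applies $I$ at most once per cycle. Since $p$ is odd, the chains of an invertible component split into the eigencomplexes of $I$. So we may replace each $S_*Y_i$ by a sum of elementary complexes, on each of which $I$, where it is needed, acts by a sign.

The chain complex of the mapping torus is the cone of $1-\sigma$ on $\bigotimes S_*Y_i$. It is equivalent to a sum of cones of maps $1-\tau:W\to W$. Here $W$ is a tensor product of elementary complexes, and $\tau$ is the first power of $\sigma$ preserving $W$. Up to sign, $\tau$ permutes the factors of $W$.

If all factors are $\Zed_{(p)}$, then $\tau=\pm1$ and the cone has no torsion. Otherwise take a factor $E(s,e)$, and let $\ell$ be the length of its orbit under $\tau$. The complex $W$ vanishes below degree $\ell e$, and $p^s$ kills its homology. So $p^{2s}$ kills the homology of the cone, and $p^s$ kills it in degree $\ell e$. The cone of $1-\tau^\ell$ has $E(s,e)$ as a tensor factor, so by the transfer $\ell p^s$ also kills the homology of the cone of $1-\tau$.

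Let $\Zed/p^r$ be a summand in degree $i$. If $r\leq s$, then $i\geq e\geq d(r)$. If $r>s$, then $r\leq2s$, $\ell\geq p^{r-s}$ and $i\geq\ell e+1$. So $i\geq d(r)$ by (\ref{ineq1}).
\end{proof}

For connected sums we need Cohen's calculation \cite[Part III]{CLM}. Let $R=\bigoplus E_\alpha$ be a finite sum of elementary complexes, realized as the reduced chains of a wedge of spheres and Moore spaces. The mod $p$ homology of
$$\bigoplus_{m\geq0}S_*\Cu_2(m)\otimes_{\Sigma_m}R^{\otimes m}$$
is a free graded commutative algebra on the following generators.
\begin{itemize}
\item Lie monomials $z$ forming a basis of the free Lie algebra on $H_*(R;\Zed/p)$, with a bracket of degree $1$.
\item Classes $\xi^jz$ and $\zeta\xi^{j-1}z$, for $j\geq1$ and $z$ of odd degree.
\end{itemize}
The operations $\xi$ and $\zeta$ multiply the number of letters from each $E_\alpha$ by $p$. They take degree $q$ to degrees $pq+p-1$ and $pq+p-2$. If the Bockstein $\beta$ kills $z$, then $\beta\xi^jz=\zeta\xi^{j-1}z$.

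\begin{lem}\label{braids}
If $P$ is a finite union of good spaces, then $\Cu_2(m)\times_{\Sigma_m}P^m$ is good.
\end{lem}

\begin{proof}
Replace $S_*P$ by a sum $R=\bigoplus E_\alpha$ of elementary complexes. The complex above splits according to the number of letters taken from each $E_\alpha$. Consider one summand.

Suppose it uses only copies of $\Zed_{(p)}$. Then the $\beta$-homology is the free graded commutative algebra on the Lie monomials, which has the same dimensions as the rational homology. So all torsion has order $p$. It lies in degrees at least $2p-2$, the least possible degree of a class $\zeta z$.

Now suppose it uses $N\geq1$ letters from $E=E(s,e)$, with generators $y,x$. Call it $D_N$, keeping the other multiplicities fixed. It vanishes below degree $Ne$. On passing from $\Sigma_N$ to $\Sigma_{N-1}$, a copy of $E$ splits off as a tensor factor. So by the transfer, $Np^s$ kills $H_*D_N$.

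Let $\Zed/p^r$ be a summand in degree $Ne+j$. If $r\leq s$, this degree is at least $d(r)$. If $r>s$, then $p^{r-s}$ divides $N$, and by (\ref{ineq2}) it suffices to prove $j\geq(N-1)/2$.

Define the \emph{weight} $w$ of a monomial to be its number of letters from $E$, and its \emph{excess} to be its degree minus $we$. The generators $z$ and $\xi^iz$ have excess at least $w-1$. The generators $\zeta\xi^{i-1}z$ have excess at least $w-2$, and their weight is a multiple of $p$. It follows that every generator has excess at least $w/2$, except for $y$ and, when $p=3$ and $e$ is odd, $\zeta y$.

Let $e$ be even. Multiplication by the cycle $y$ is a chain map $D_{N-1}\to D_N$ preserving excess. In mod $p$ homology it is injective, with cokernel in excess at least $N/2$. So in $\Zed_{(p)}$-homology it is onto in excess less than $N/2$. Since $N-1$ is prime to $p$, the group $H_*D_{N-1}$ is killed by $p^s$. Hence $j\geq N/2$.

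Let $e$ be odd, so that $y^2=0$ and $\beta\xi y=\zeta y$. Write the mod $p$ homology algebra as $A\otimes A'$, where $A$ is generated by $\xi y$ and $\zeta y$, and $A'$ by the other generators. The $\beta$-homology of $A$ is $\Zed/p$ in degree $0$. Filter by the degree of the factor $A'$. This shows that the $\beta$-homology of $A\otimes A'$ vanishes in each weight and degree where $A'$ does. A monomial of weight $N$ in $A'$ contains $y$ at most once, so its excess is at least $(N-1)/2$. A summand $\Zed/p^r$ with $r\geq2$ contributes to the $\beta$-homology in its degree. Hence $j\geq(N-1)/2$.
\end{proof}

\begin{lem}\label{attained}
For every $r\geq1$, some component of $\K$ has a summand $\Zed/p^r$ in its homology in degree $d(r)$.
\end{lem}

\begin{proof}
For $r=1$ take the connected sum of $p$ copies of a trefoil, as in \cite{BC}. If $\gamma$ generates $H_1S^1$, then $\zeta\gamma=\beta\xi\gamma$ gives $\Zed/p$ in degree $2p-2$.

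For $r\geq2$ let $s$ be the largest power of $2$ below $r$, and put $n=p^{r-s}$ and $e=d(s)$. By induction some component $Y$ has a summand $E=E(s,e)$. The regular representation of $\Zed_n$ is admissible. So some component of $\K$ is the product of $S^1$ and the mapping torus of the cyclic shift $\sigma$ on $Y^n$. Its chains have the cone of $1-\sigma$ on $E^{\otimes n}$ as a summand.

As $n$ is odd, $\sigma$ fixes $y^{\otimes n}$. Let $v$ be the suspension of $y^{\otimes n}$ in the cone. Put $u_i=\sigma^i(x\otimes y^{\otimes(n-1)})$ and $w_i=u_i-u_{i+1}$, for $i$ modulo $n$. The cycles of degree $ne+1$ are generated by $v$ and the $w_i$, with the single relation $\sum w_i=0$. For a suitable sign of $v$, the boundaries are generated by the elements $w_i-p^sv$ and $p^sw_i$.

So the homology in this degree is generated by $v$, subject to $np^sv=p^{2s}v=0$. Since $r\leq2s$, it is $\Zed/p^r$. The degree is $ne+1=d(r)$, by the equality case of (\ref{ineq1}).
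\end{proof}

\begin{thm}\label{homology}
For every $i\geq0$,
$$H_i(\K;\Zed[\tfrac12])\cong\bigoplus_{\Nat}\Big(\Zed[\tfrac12]\oplus\bigoplus_{p\text{ odd},\ d_p(r)\leq i}\Zed/p^r\Big).$$
\end{thm}

\begin{proof}
A point is good, and products with $S^1$ preserve goodness. By induction on the companionship tree, using (\ref{budney}) and Lemmas \ref{tori} and \ref{braids}, every component of $\K$ has finitely generated homology and is good for every odd $p$. So no other summands occur.

Each component $Y$ has infinitely many cable components, all equivalent to $S^1\times Y$. So a summand that occurs in one degree occurs infinitely often in that degree and in every higher one. Apply this to $H_0$ and to the summands of Lemma \ref{attained}. There are only countably many components, which completes the proof.
\end{proof}

\section{Questions}\label{questions}

Theorem \ref{closedform} determines the $2$-primary homology of $\K$ in principle, but we have not turned it into a list. By cabling, such a list amounts to knowing the least degree $d_2(r)$ in which $\Zed/2^r$ is a summand. Section \ref{examples} gives $d_2(1)=d_2(2)=1$. What is $d_2(r)$ in general? The proof of Lemma \ref{tori} fails at $2$ because the chains no longer split under $I$.

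Theorem \ref{closedform} uses only the meridional circle in $\TT$. To describe the space $\Emb(S^1,S^3)/\Diff(S^1)$ of unparametrized knots one also needs the longitudinal circle, and the linear action of $G_L$ on $S^3$. The arguments of Section \ref{realize} leave that action unchanged, so they should apply to this problem as well.

\end{document}
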